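# Reentrant Condensation and Critical Trap Power in Optical Boson Superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that repulsion can first create and then destroy a Bose–Einstein condensate above the critical temperature $T_c^{(0)}$ of the ideal gas. The system is the three-dimensional Bose–Hubbard model with a periodic potential and a trap $|x|^s$, in the thermodynamic limit. At high filling the critical trap power is $s=3$. For $s\le3$, no repulsion raises $T_c$ by a fixed fraction. For $s>3$, the height of the nose in the phase diagram is given, up to constants, by a negative moment of the density of states. An arbitrarily weak sinusoidal superlattice makes this height exponentially large in its period.

---

Repulsion between bosons does not always work against condensation. Kleinert, Schmidt, and Pelster [1] predicted that the transition line of an optical boson lattice has a *nose*: above $T_c^{(0)}$, a growing repulsion produces a condensate and later removes it. They used a resummed one-loop calculation and transferred the nose to the lattice by analogy with the continuum. They expected a harmonic trap to remove it, and conjectured that it sets in at some critical power of the trap.

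Simulations have since found a small upward shift of $T_c$ in the uniform Bose–Hubbard model [2], and one of 6.5% in the uniform continuum gas [3]. In a periodic potential, Nguyen et al. [4] found shifts of up to 40% and attributed them to screening of the potential by the repulsion. Mean-field treatments are given in [5]. For power-law traps without a lattice, Zobay, Metikas, and Kleinert [6] showed that the fluctuations behind the upward shift are quickly suppressed as the trap departs from a box. On the rigorous side there are upper bounds on $T_c$ [7], and proofs of condensation at low temperature for half-filled hard-core lattices [8] and for dilute hard spheres [9]. We know of no earlier proof of a reentrant transition.

Here we prove reentrance for a trapped lattice gas, with no approximation. The mechanism is the screening proposed in [4]. We show that it can raise $T_c$ by an arbitrarily large factor, and we determine in which traps it survives.

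**1)** We set the hopping amplitude, the lattice constant, and $k_B$ equal to one, and consider

$$H=\sum_{x,y}a_x^\dagger(-\Delta)_{xy}a_y+\sum_x\Big[(V_x+v_x-\mu)n_x+\frac U2n_x(n_x-1)\Big],\qquad v_x=|x/R|^s. \tag{1}$$

The sites fill $[-R^2,R^2]^3\cap\mathbb Z^3$, and $\Delta$ is the lattice Laplacian with Dirichlet conditions. The potential $V\ge0$ is periodic in all three directions. We abbreviate

$$\alpha=3/s,\qquad K=6+\max V,\qquad \beta=1/T.$$

The chemical potential is fixed by the mean particle number $N=\nu R^3$. The thermodynamic limit is $R\to\infty$ at fixed $\nu,T,U,V$.

Let $\lambda$ be the largest eigenvalue of $\gamma(x,y)=\langle a_x^\dagger a_y\rangle$. We call the gas *condensed* if $\liminf\lambda/N>0$ [10], and *normal* if $\lambda$ stays bounded.

Let $E_0\ge0$ be the bottom of the spectrum of $-\Delta+V$ on $\mathbb Z^3$, and let $\sigma(d\epsilon)$ be its density of states per site, with $\epsilon$ measured from $E_0$. The band minimum is quadratic, so $\sigma([0,\epsilon])=O(\epsilon^{3/2})$. With $f(\epsilon)=1/(e^{\epsilon/T}-1)$, the ideal gas saturates at

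$$\nu_c^{(0)}(T)=\int\sigma(d\epsilon)F(\epsilon,T),\qquad F(\epsilon,T)=\int d^3y\,f(\epsilon+|y|^s)=c_sT^\alpha\,{\rm Li}_\alpha(e^{-\epsilon/T}), \tag{2}$$

where $c_s=\int d^3y\,e^{-|y|^s}$. The equation $\nu=\nu_c^{(0)}(T)$ defines $T_c^{(0)}$. For $s>3$ we also need

$$A=\int\frac{d^3y}{1+|y|^s},\qquad \Xi=\int\sigma(d\epsilon)\,\epsilon^{\alpha-1}. \tag{3}$$

We shall prove three statements. In them, $C$ is a universal constant.

**(A)** *Let $s>3$.*

*(A1) If $T>T_c^{(0)}$, the gas is normal for all sufficiently small $U\ge0$.*

*(A2) The gas is condensed, with $\liminf\lambda/N\ge1/(CA)$, if*

$$\frac{CAK^{1+\alpha}}{\nu}\le U\le\min\Big\{\frac1C,\ \Big(\frac{\nu}{CAT^{1+\alpha}}\Big)^{1/\alpha}\Big\}. \tag{4}$$

*(A3) The gas is normal if $T\ge C$ and*

$$U\ge\max\Big\{\frac{CK}{T},\ \Big(\frac{C\nu}{T^{1+\alpha}}\Big)^{1/\alpha}\Big\}. \tag{5}$$

*Hence increasing $U$ takes the gas from normal to condensed and back to normal whenever*

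$$T\ge C,\qquad C^2AK^\alpha(T+K)<\nu<\nu_c^{(0)}(T). \tag{6}$$

For $CAK^{1+\alpha}/\nu\le U\le1/C$, (4) and (5) locate the descending branch of the transition line at $T_c\asymp(\nu/U^\alpha)^{1/(1+\alpha)}$, up to a factor depending only on $s$.

To measure the nose, let $T_-$ be the supremum of the temperatures at which some $U>0$ gives a condensed gas. Let $T_+\ge T_-$ be the supremum of those at which some $U>0$ gives a gas that is not normal.

**(B)** *Let $\nu\to\infty$ at fixed $V$. If $s\le3$, then $\limsup T_+/T_c^{(0)}\le1$. For a harmonic trap, $T_+/T_c^{(0)}\le1+O(\nu^{-1/3})$. If $s>3$, then*

$$\frac{\Xi}{C^2K^\alpha}\le\liminf\frac{T_-}{T_c^{(0)}}\le\limsup\frac{T_+}{T_c^{(0)}}\le CK^{1-\alpha}\,\Xi. \tag{7}$$

*For every $h$ with $1<h<\Xi/(C^2K^\alpha)$, condition (6) holds at $T=hT_c^{(0)}$ once $\nu$ is large.*

**(C)** *Let $s>3$ and*

$$V_x=V_0\sum_{i=1}^3\sin^2(\pi x_i/M),\qquad M=2,3,\dots \tag{8}$$

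*For any fixed $V_0>0$, the lower bound in (7) grows exponentially with $M$. For fixed $M$ and large $V_0$, it is at least a constant times $V_0^{\,M-1-3M/s}$.*

Thus (6) can be met in every trap with $s>3$, at temperatures exceeding $T_c^{(0)}$ by any prescribed factor.

**2)** We first derive local estimates for the more general Hamiltonians

$$H=\sum_xE_x(n_x)-\sum_{e=\langle xy\rangle}J_e(a_x^\dagger a_y+a_y^\dagger a_x),\qquad E_x(j)=\frac U2j(j-1)-\mu_xj, \tag{9}$$

with $U>0$ and $J_e>0$. The model (1) has $J_e=1$ and $\mu_x=\mu-6-V_x-v_x$. We write $\rho_x=\langle n_x\rangle$.

In the world-line expansion of $Z={\rm Tr}\,e^{-\beta H}$, the occupations $n_x(t)$ are $\beta$-periodic and change only when a particle jumps along a bond. A jump along $e$ has weight $J_e\,dt$, and each site contributes

$$W_x=\exp\Big[-\int_0^\beta E_x(n_x(t))\,dt\Big]\prod_{\text{jumps at }x}\sqrt{\max\{n_x(t-),n_x(t+)\}}. \tag{10}$$

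The weights are nonnegative. We denote the resulting probability and expectation by $\mathbb P$ and $\mathbb E$.

For a lower bound on the density, add $j$ straight world lines at $x$. This maps all configurations bijectively onto those with $\min_tn_x(t)\ge j$, and it can only increase the square roots in (10). Jensen's inequality gives

$$\mathbb P\big(\min_tn_x(t)\ge j\big)\ge\exp\big\{-\beta\big[Uj\rho_x+\tfrac U2j(j-1)-\mu_xj\big]\big\}.$$

The sum of the left side over $j\ge1$ is at most $\rho_x$. On the right, apply Jensen's inequality again with the weights $\rho_x^{j-1}/(1+\rho_x)^j$. For these weights, $j$ has mean $1+\rho_x$ and $j(j-1)/2$ has mean $\rho_x(1+\rho_x)$. The result is

$$2U\rho_x-T\ln(1+1/\rho_x)\ge\mu_x. \tag{11}$$

For an upper bound, note that $\langle a_xa_x^\dagger\rangle/\langle a_x^\dagger a_x\rangle$ is an average of $e^{-\beta(E'-E)}$ over the transitions $E\to E'$ caused by $a_x$. Jensen's inequality yields the energy–entropy balance [11]

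$$\beta\langle a_x^\dagger[H,a_x]\rangle\ge-\rho_x\ln(1+1/\rho_x)\ge-1.$$

Evaluating the commutator, we get

$$U\langle n_x(n_x-1)\rangle-\mu_x\rho_x\le T+\frac12\sum_{y\sim x}J_{xy}(\rho_x+\rho_y). \tag{12}$$

At a site of maximal density, this and $\langle n_x^2\rangle\ge\rho_x^2$ imply

$$\rho_{\max}\le1+\frac{(\max\mu_x+6\max J_e)_+}{U}+\sqrt{T/U}. \tag{13}$$

Finally, let $H'$ have parameters $\mu_x'$ and $J_e'$, and let $I$ be a time interval of length $\tau\le\beta$. Let $m_e$ count the jumps on $e$ during $I$. The Hölder and Peierls–Bogoliubov inequalities give

$$\mathbb E\Big[e^{\sum_x(\mu'_x-\mu_x)\int_In_xdt}\prod_e\Big(\frac{J_e'}{J_e}\Big)^{m_e}\Big]=\frac{{\rm Tr}\,e^{-(\beta-\tau)H}e^{-\tau H'}}{Z}\le\Big(\frac{Z'}{Z}\Big)^{\tau/\beta}\le e^{\tau\langle H-H'\rangle'}. \tag{14}$$

Primes refer to the Gibbs state of $H'$.

**3)** We have two criteria for the normal phase of (1). The first is well known (see [7]). In the Feynman–Kac representation, $\gamma(x,y)$ is a sum over open trajectories of their free weight times an averaged Boltzmann factor of the repulsion. That factor is at most one. Hence $0\le\gamma\le\gamma^{(0)}$ entrywise, where $\gamma^{(0)}$ belongs to the ideal gas at the same $\mu$, and

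$$\mu<E_0\quad\Longrightarrow\quad\lambda\le f(E_0-\mu). \tag{15}$$

The second criterion is of high-temperature type (compare [12]). With $c_1=e^{-14}/12$,

$$n_*:=1+\frac{\mu_+}{U}+\sqrt{T/U}\le c_1T\quad\Longrightarrow\quad\lambda\le14n_*. \tag{16}$$

Every configuration contributing to ${\rm Tr}\,a_x^\dagger a_ye^{-\beta H}$ contains a self-avoiding path $\Gamma$ from $x$ to $y$ with at least one jump on each of its $|\Gamma|$ bonds. Let $H'$ have hopping $\theta=T/n_*\ge1/c_1$ on these bonds. The configurations containing $\Gamma$ contribute at most $\theta^{-|\Gamma|}\gamma'(x,y)Z'/Z$ to $\gamma(x,y)$.

Since $T/U\le n_*^2$, (13) gives $\gamma'(x,y)\le\rho'_{\max}\le n_*+6\theta/U\le7n_*$. Then (14) gives $Z'/Z\le\exp(2\beta\theta\rho'_{\max}|\Gamma|)\le e^{14|\Gamma|}$. Therefore

$$\sum_y\gamma(x,y)\le7n_*\sum_{m\ge0}(6e^{14}/\theta)^m\le14n_*,$$

which proves (16).

**4)** We now turn to condensation. We claim that there are universal constants $C_0,c_0>0$ such that, for $s>3$, bounded $\mu$, and large $R$,

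$$\mu\ge8K,\quad U\le\frac1{C_0},\quad\frac\mu U\ge C_0T\qquad\Longrightarrow\qquad\lambda\ge c_0R^3\frac{\mu^{1+\alpha}}{U}. \tag{17}$$

The scheme of the proof is that used for hard spheres in [9]. One writes $\gamma$ as an overlap, modifies the world lines in a short time window along a random route around defects, and bounds a second moment. It builds on unpredictable paths [13] and their use in [14]. What we add are local estimates for the trapped lattice gas that hold up to temperatures proportional to the filling. We give all the steps.

Let $k$ be a large universal integer, to be fixed in 5), and choose $C_0$ large in terms of $k$. Put

$$n=\mu/U,\qquad b=40k,\qquad\delta=e^{-b},\qquad\tau=b/n,\qquad I=(-\tau/2,\tau/2).$$

Then $\tau\le\beta$, $\mu\ge48$, and $n\gg b$. In the *core*, defined by $v_x\le\mu/8$, we have $3\mu/4\le\mu_x\le\mu$. The core contains the cube $Q=[-50\ell,50\ell]^3$ and its neighbors, where $\ell=\lfloor R(\mu/8)^{1/s}/100\rfloor$.

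Let $m_x=\sum_{e\ni x}m_e$ and $n_x^0=n_x(-\tau/2)$, and let $\bar n_x$ be the average of $n_x(t)$ over $I$. Suppose a core site has $n/10\le n_x^0\le4n$ and $m_x\le51b$. Then the part of (10) coming from $I$ equals

$$e^{-\tau E_x(n_x^0)}\,(n_x^0)^{m_x/2}\,e^{\vartheta_x},\qquad|\vartheta_x|\le\delta. \tag{18}$$

Indeed, whatever the jump times are, $n_x(t)$ stays in $[n/20,5n]$ and within $51b$ of $n_x^0$. In this range $|E_x(j+1)-E_x(j)|\le5\mu$. So the integral in (10) contributes at most $255b\tau\mu=255b^2U$ to $|\vartheta_x|$, and the square roots contribute $O(b^2/n)=O(b^2U)$. The sum is at most $\delta$ for large $C_0$.

Call a core site *regular* if $n/10\le n_x^0\le4n$ and $m_x\le50b$. Given the world lines, mark each regular site as *free* with probability $e^{-\delta-\vartheta_x}\ge1-2\delta$, independently. This is an auxiliary variable of the Edwards–Sokal kind [15]. In the joint weight, the factor of a free site does not depend on the jump times within $I$.

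There are five types of defect in the core:

1. $m_x>50b$;
2. $\bar n_x<n/8$;
3. $\bar n_x>3n$;
4. $x$ is regular but not free;
5. the bond $e$ has regular ends and $m_e<k$.

A site without defects of types 1–3 is regular. Let $S$ be a set of pairwise nonadjacent sites, or of disjoint bonds for type 5. We show that all members of $S$ have a defect of a given type with probability at most $e^{-k|S|}$.

For types 1–3 we use (14) and Markov's inequality. In each case (13) gives $\rho'_{\max}\le2n$.

For type 1, double the hopping on the bonds touching $S$. Then $\mathbb E\,2^{\sum_Sm_x}\le e^{24b|S|}$, and $2^{-50b}e^{24b}\le e^{-b}$.

For type 2, lower $\mu_x$ by $\mu/4$ on $S$. By (11), $\rho_x'\ge n/4$ on $S$. Hence $\mathbb E\exp(-\frac{\mu\tau}4\sum_S\bar n_x)\le e^{-\mu b|S|/16}$, and the probability is at most $e^{-\mu b|S|/32}$.

For type 3, raise $\mu_x$ by $\mu/4$ on $S$. Then $\mathbb E\exp(\frac{\mu\tau}4\sum_S\bar n_x)\le e^{\mu b|S|/2}$, and the probability is at most $e^{-\mu b|S|/4}$.

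For type 4 the probability is at most $(2\delta)^{|S|}$.

For type 5, fix all world lines except the jumps during $I$ on the bonds of $S$. Let $m_e^\pm$ count these jumps in the two directions. Their differences are then fixed. By (18), the total weight of given counts is a common constant times

$$\prod_{e=\langle xy\rangle\in S}\frac{\big(\tau\sqrt{n_x^0n_y^0}\,\big)^{m_e^++m_e^-}}{m_e^+!\,m_e^-!},$$

up to a factor $e^{\pm2\delta|S|}$. Start from defective counts and add $k$ jumps in each direction on every bond of $S$. This map on counts is injective, and (18) still applies. Since $\tau\sqrt{n_x^0n_y^0}\ge4k$, it multiplies the weight by at least $e^{-4\delta}(4k)^{2k}/(2k)^{2k}\ge e^k$ per bond. This completes the five cases.

Call $x\in Q$ *good* if it is free and each of its six bonds has $m_e\ge k$. Let $B$ be the set of the other sites of $Q$. A site of $B$ has one of 28 possible defects on itself, a neighbor, or an incident bond. Any $S\subset Q$ has a subset of at least $|S|/125$ sites at mutual $\ell^\infty$ distance at least 5. In any assignment of defects to this subset, one type occurs at least a fifth of the time. Consequently

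$$\mathbb P(S\subset B)\le p^{|S|},\qquad p=(28e^{-k/5})^{1/125}, \tag{19}$$

and $p$ is as small as we wish for large $k$.

We next express $\gamma$ as an overlap. Let $\Phi(X,Y)\ge0$ be the symmetric matrix of $e^{-\beta H/2}$ in the occupation basis, and let $1_x$ denote one particle at $x$. Then

$$\gamma(x,y)=\frac1Z\sum_{X,Y}\sqrt{(X_x+1)(X_y+1)}\,\Phi(X+1_x,Y)\,\Phi(X+1_y,Y).$$

Moreover, $\Phi(X,Y)^2/Z$ is the joint law of the occupations at times $0$ and $\beta/2$.

Call a bond *open* if both its ends are free and $m_e\ge k$. Let $\mathcal G$ consist of the world lines outside $I$, all counts $m_e^\pm$, the set of free sites, and the jump times on all bonds that are not open. These data determine $Y$ and $B$. Let $P_{\mathcal G}$ be the conditional law of the occupations at time 0. The Cauchy–Schwarz inequality gives

$$\gamma(x,y)\ge\mathbb E\sum_X\sqrt{(X_x+1)(X_y+1)}\,\sqrt{P_{\mathcal G}(X+1_x)P_{\mathcal G}(X+1_y)}. \tag{20}$$

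Given $\mathcal G$, the jump times on open bonds are independent and uniform in $I$. On an oriented open bond, let $\xi_e$ be the number of forward jumps before time 0 plus the number of backward jumps after it. The $\xi_e$ are independent ${\rm Bin}(m_e,\frac12)$ variables. The net number of particles that cross $e$ during $I$ before time 0 is $\xi_e-m_e^-$.

For a self-avoiding path $\pi$ of good sites from $x$ to $y$, oriented along its direction, define

$$L_\pi^+=\prod_{e\in\pi}\frac{2\xi_e}{m_e},\qquad L_\pi^-=\prod_{e\in\pi}\frac{2(m_e-\xi_e)}{m_e}.$$

Both are conditional probability densities. On each bond of $\pi$, $\xi_e$ has law ${\rm Bin}(m_e-1,\frac12)$ under $L_\pi^-$, and the same law shifted by one under $L_\pi^+$. So under $L_\pi^+$, one more particle has been carried from $x$ to $y$ at time 0.

Now average over $\pi$ with any distribution determined by $\mathcal G$. We obtain a single law $q(X)$ such that the occupations at time 0 are distributed as $X+1_x$ under the averaged $L^-$, and as $X+1_y$ under the averaged $L^+$.

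In the conditional mean of $L_\pi^\pm L_{\pi'}^\pm$, a bond used by only one path contributes 1. A shared bond contributes $1+1/m_e$ or $1-1/m_e$. Hence, for $z=x$ and $z=y$,

$$\sum_X\frac{q(X)^2}{P_{\mathcal G}(X+1_z)}\le\chi:={\rm E}_{\pi,\pi'}\,e^{|\pi\cap\pi'|/k},$$

where $\pi,\pi'$ are independent and $|\pi\cap\pi'|$ counts common sites. Write $P_z(X)=P_{\mathcal G}(X+1_z)$ and apply Hölder's inequality, with exponents $4,4,2$, to

$$1=\sum_X(q^2/P_x)^{1/4}(q^2/P_y)^{1/4}(P_xP_y)^{1/4}.$$

This gives $\sum\sqrt{P_xP_y}\ge1/\chi$, with the sum taken over the support of $q$. On that support $X_x+1$ and $X_y+1$ are at least $n/20$, because $x$ and $y$ are regular. So if such paths exist on an event $\Omega$ determined by $\mathcal G$, (20) yields

$$\gamma(x,y)\ge\frac n{20}\,\mathbb E\frac{\mathbf 1_\Omega}{\chi}\ge\frac n{20}\,\frac{\mathbb P(\Omega)^2}{\mathbb E[\mathbf 1_\Omega\chi]}. \tag{21}$$

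**5)** It remains to construct paths that rarely meet. Take $x\in Q_-=[-2\ell,-\ell]\times[0,\ell]^2$ and $y\in Q_+=[\ell,2\ell]\times[0,\ell]^2$, and put $L=y_1-x_1$. For $0\le u\le L$, define a transverse position by

$$\eta(u)=x_\perp+\frac uL(y_\perp-x_\perp)+\sum_{j\ge0}\ \sum_{1\le i\le L2^{-j}-1}\Big(\frac34\Big)^j\zeta_{ji}\,\big(2^j-|u-i2^j|\big)_+. \tag{22}$$

The $\zeta_{ji}$ are uniform in $[-1,1]^2$ and independent of everything else. Each component of $\eta$ has slope at most 9 in absolute value.

Join the successive points $(x_1+u,\lfloor\eta(u)\rfloor)$, $u=0,\dots,L$, by one longitudinal step followed by a shortest transverse path. The resulting route $\Gamma$ runs from $x$ to $y$ inside $[-40\ell,40\ell]^3$ and has at most 21 sites in each transverse plane. For two routes, the slope bound implies

$$\Psi:=\sum_{z\in\Gamma,\,z'\in\Gamma'}e^{-|z-z'|_1}\le{\rm const}\sum_u\varphi_u,\qquad\varphi_u=e^{-|\eta(u)-\eta'(u)|_1/36}.$$

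Fix $\Gamma'$, and condition on the coefficients of all tents in (22) that begin before $u_0$. They determine $\eta$ up to $u_0$. Suppose $2^{j+1}\le\min(u-u_0,L-u)<2^{j+2}$. Then some tent of scale $j$ is supported in $[u_0,L]$ and has height at least $2^{j-1}$ at $u$. The conditional density of $\eta(u)$ is therefore at most $(4/9)^j$.

For each $j$ there are at most $2^{j+2}$ such values of $u$, and $\sum_j2^j(4/9)^j<\infty$. So the conditional mean of $\sum_{u\ge u_0}\varphi_u$ is bounded by a universal $C_1$. Ordering the indices and conditioning successively, as in Khas'minskii's lemma, bounds the $m$th moment of $\sum_u\varphi_u$ by $m!\,C_1^m$. Thus there is a universal $c_2>0$ with

$${\rm E}_{\Gamma,\Gamma'}\,e^{c_2\Psi}\le2. \tag{23}$$

Now we lead the routes around $B$. Distances here are $\ell^\infty$ distances unless marked otherwise. A *cluster* is a component of $B$ when sites at distance at most 2 are linked. At most $400^m$ sets of $m$ sites are connected in this sense and contain a given site.

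Let $\Omega$ be the event that every cluster has diameter less than $\ell$, and that its smallest enclosing box contains neither $x$ nor $y$. By (19), for large $k$ and $\ell$,

$$1-\mathbb P(\Omega)\le2\sum_{m\ge1}(4m+1)^3(400p)^m+|Q|\sum_{m\ge\ell/2}(400p)^m\le\frac12.$$

We use the following theorem of Kesten [16]. Let $D\subset\mathbb Z^3$ be finite and connected when sites at distance 1 are linked. Let $\partial D$ consist of the sites at distance 1 from $D$ that can be joined to infinity by a nearest-neighbor path avoiding $D$. Then $\partial D$ is nearest-neighbor connected.

On $\Omega$, follow $\Gamma$ from $x$. Whenever it is about to enter such a component $D$ of $B$, go along $\partial D$ to the site following the last visit of $\Gamma$ to $D$. Both ends of this detour lie in $\partial D$, because $x$ and $y$ are exterior to $D$. All its sites lie in $Q$ and are good. Erasing loops gives the path $\pi$.

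A common site of $\pi$ and $\pi'$ either lies in $\Gamma\cap\Gamma'$, or is adjacent to a cluster that comes within distance 1 of both routes. Call such a cluster, or any such connected set, *shared*. Then

$$|\pi\cap\pi'|\le\Psi+27\sum_{\text{shared clusters }\mathcal C}|\mathcal C|.$$

Take $k$ so large that $e^{27/k}\le2$. We bound $\prod2^{|\mathcal C|}$ by $\prod(1+2^{|\mathcal C|})$, expand into families of disjoint sets, and apply (19). For fixed routes this gives

$$\mathbb E\big[\mathbf 1_\Omega e^{|\pi\cap\pi'|/k}\big]\le\exp\Big[\frac\Psi k+\sum_{\text{shared connected sets }\mathcal C}(2p)^{|\mathcal C|}\Big].$$

A connected set within distance 1 of both $z$ and $z'$ has at least $|z-z'|_1/6$ sites. The last sum is therefore at most $27\Psi\sum_{m\ge1}(800e^6p)^m$. We now fix $k$ so large that the whole exponent is at most $c_2\Psi$.

By (23), $\mathbb E[\mathbf 1_\Omega\chi]\le2$, and (21) gives $\gamma(x,y)\ge n/160$. Testing $\gamma$ on the normalized indicators of $Q_-$ and $Q_+$ yields $\lambda\ge n\ell^3/160$. This proves (17).

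**6)** We now eliminate $\mu$ in favor of $\nu$, using that $N$ increases with $\mu$.

Let $s>3$. Inequality (12) implies $(v_x-\mu)\rho_x\le T+\frac12(\Delta\rho)_x$. Multiply by $w_x=1/(\mu+v_x)$ and sum over $x$. As $R\to\infty$, uniformly for $\mu\ge1$, we have $|\Delta w|\le o(1)w$ and $\sum_xw_x\le(1+o(1))AR^3\mu^{\alpha-1}$. Since $(v_x-\mu)w_x=1-2\mu w_x$, summation by parts gives

$$N\le(1+o(1))(T+2\mu\rho_{\max})AR^3\mu^{\alpha-1}.$$

Under the hypotheses of (17) we have $\rho_{\max}\le2n$ and $T\le n\mu$. Thus for large $R$,

$$N\le6AR^3\mu^{1+\alpha}/U. \tag{24}$$

Conversely, if $\mu\ge2K$, then (11) gives $\rho_x\ge\mu/(8U)$ wherever $v_x\le\mu/4$. Hence $N\ge R^3(\mu/4)^{1+\alpha}/U$ for large $R$, so that

$$\mu\le\max\{2K,\ 4(\nu U)^{1/(1+\alpha)}\}. \tag{25}$$

To prove (A2), put $\mu_*=\max\{8K,C_0UT\}$. For large $C$, condition (4) implies $U\le1/C_0$ and $6A\mu_*^{1+\alpha}/U\le\nu$. By (24), the actual chemical potential is at least $\mu_*$, and by (25) it is bounded. So (17) and (24) both apply and give $\lambda/N\ge c_0/(6A)$.

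To prove (A3), insert (25) into $n_*$. For large $C$, condition (5) and $T\ge C$ make each of its three terms at most $c_1T/3$. Then (16) applies.

To prove (A1), let $N_U(\mu)$ and $Z_U(\mu)$ be the particle number and partition function at coupling $U$. Restricting the ideal gas to large cubes and using the convexity of $f$, we get, for $\mu<E_0$,

$$\liminf N_0(\mu)/R^3\ge\int\sigma(d\epsilon)\,F(\epsilon+E_0-\mu,T).$$

Since $\nu<\nu_c^{(0)}(T)$, we can choose $\mu_1<\mu_2<E_0$ with $\liminf N_0(\mu_1)/R^3>\nu$. Clearly $Z_U(\mu_1)\le Z_0(\mu_1)$. The Peierls–Bogoliubov inequality and Wick's rule give

$$\ln Z_U(\mu_2)\ge\ln Z_0(\mu_2)-\beta U\sum_x(\rho_x^{(0)})^2,$$

where $\rho^{(0)}$ is the ideal density at $\mu_2$. The sum is at most $f(E_0-\mu_2)\sum_xf(E_0-\mu_2+v_x)=O(R^3)$. Convexity of $\ln Z$ in $\mu$ now yields $N_U(\mu_2)\ge N_0(\mu_1)-O(UR^3)$. For small $U$ this exceeds $\nu R^3$. Then $\mu<\mu_2$, and (15) applies.

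Finally, (6) makes the interval (4) nonempty. This completes (A).

For (B), let $s>0$ be arbitrary. Suppose that $T\ge3/c_1$ and that the gas is not normal. By (15) and (16), there is a sequence of $R$ along which $\mu>-1$ and $n_*>c_1T$. The latter means that either $\mu>c_1TU/3$ or $U<9/(c_1^2T)$.

In both cases, a site with $\rho_x\le c_1T/6$ satisfies $2U\rho_x-\mu\le1+3/c_1$. By (11) it then has $T\ln(1+1/\rho_x)\le v_x+K+1+3/c_1$. A site with $\rho_x>c_1T/6$ has $T\ln(1+1/\rho_x)\le6/c_1$. So every site obeys $\rho_x\ge f(v_x+K')$ with $K'=K+6/c_1$. Summing over $x$, we find, whatever the value of $U$,

$$\nu\ge F(K',T). \tag{26}$$

We compare this with (2) as $T\to\infty$.

For $s<3$, we have $\nu_c^{(0)}\le c_sT^\alpha{\rm Li}_\alpha(1)$, while $F(K',T)$ is asymptotic to the same expression. For $s=2$ the relative correction is $O(T^{-1/2})=O(\nu^{-1/3})$. For $s=3$, both $\nu_c^{(0)}$ and $F(K',T)$ equal $c_sT[\ln T+O(1)]$. This proves (B) for $s\le3$.

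For $s>3$, the ratio $F(\epsilon,T)/T$ increases to $A\epsilon^{\alpha-1}$. Hence $T_c^{(0)}\sim\nu/(A\Xi)$, and (26) gives $T_+\le(1+o(1))\nu K'^{\,1-\alpha}/A$. This is the upper bound in (7). If $T=hT_c^{(0)}$ with $h<\Xi/(C^2K^\alpha)$, then $C^2AK^\alpha(T+K)<\nu$ for large $\nu$. So (4) can be met, which gives the lower bound, and for $h>1$ all of (6) holds.

**7)** We finally specialize to the superlattice (8), which separates into one-dimensional problems. Let $\psi>0$ be the periodic ground state in one dimension, normalized on a period. Its energy is $E_0/3\le2$.

Suppose that $V_0\sin^2(\pi x/M)-E_0/3\ge2\cosh\kappa-2$ on the $m$ sites $a<x\le a+m$. There $\psi_{x+1}+\psi_{x-1}\ge2\psi_x\cosh\kappa$, and the maximum principle gives

$$\psi_x\le e^{-\kappa(x-a)}+e^{-\kappa(a+m+1-x)}.$$

On a middle bond, therefore, $\psi_x\psi_{x+1}\le4e^{-\kappa m}$. Put the whole Bloch phase on this bond and use $\psi$ as a trial state. This bounds the width of the lowest band by $4\psi_x\psi_{x+1}\le16e^{-\kappa m}$. In three dimensions, $\sigma$ thus has weight at least $M^{-3}$ at energies up to $48e^{-\kappa m}$, and

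$$\Xi\ge\frac{e^{(1-3/s)\kappa m}}{48M^3}. \tag{27}$$

At fixed $V_0$, a trial function of width $\sqrt M$ shows that $E_0\to0$ as $M\to\infty$. We may then use the sites $M/4\le x\le3M/4$, with $m\ge M/2-1$ and $\cosh\kappa=1+V_0/8$. At fixed $M$ and large $V_0$, we take $m=M-1$ and $2\cosh\kappa=V_0\sin^2(\pi/M)$. Since $K\le6+3V_0$, both parts of (C) follow.

At fixed $V_0$, (27) shows that the nose reaches $2T_c^{(0)}$ as soon as $s-3$ exceeds a constant times $(\ln M)/M$. Together with (B), this confines the critical power of a given superlattice to an interval that shrinks to $s=3$. A box-like trap is therefore not needed. In a quartic trap, a deep superlattice of period five already gives an arbitrarily high nose. Period two suffices for $s>6$.

The value 3 has a simple origin. At high filling, the part of the ideal cloud at trap energies of order $v\ll T$ holds about $R^3Tv^{3/s-1}$ atoms. For $s>3$ the center dominates, so the critical particle number is sensitive to the narrow lowest band, which screening removes. For $s<3$ most atoms lie in the outer cloud, whose population screening cannot reduce.

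The results have definite limits. The constants are large, so they say nothing quantitative about unit filling. For $V=0$, the case treated in [1], we obtain the descending branch of the transition line and the bound for $s\le3$, but not the small nose caused by critical fluctuations. For $s\le3$ we show that the relative height of a nose vanishes at high filling. Whether a harmonic trap excludes it at every finite filling is left open.

---

[1] H. Kleinert, S. Schmidt, and A. Pelster, Phys. Rev. Lett. **93**, 160402 (2004); cond-mat/0307412.

[2] B. Capogrosso-Sansone, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. B **75**, 134302 (2007).

[3] S. Pilati, S. Giorgini, and N. Prokof'ev, Phys. Rev. Lett. **100**, 140405 (2008).

[4] T. T. Nguyen, A. J. Herrmann, M. Troyer, and S. Pilati, Phys. Rev. Lett. **112**, 170402 (2014).

[5] O. Zobay and M. Rosenkranz, Phys. Rev. A **74**, 053623 (2006); Q.-Q. Lü, K. R. Patton, and D. E. Sheehy, Phys. Rev. A **90**, 063625 (2014).

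[6] O. Zobay, G. Metikas, and H. Kleinert, Phys. Rev. A **71**, 043614 (2005).

[7] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009); P. T. Nam, T. T. Nguyen, I. Stuhl, and Y. Suhov, arXiv:2611.21916.

[8] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[9] OpenAI, *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas* and *Ground-state condensation in the dilute hard-sphere gas*, preprints (2026), github.com/openai/math.

[10] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[11] M. Fannes and A. Verbeure, Commun. Math. Phys. **55**, 125 (1977).

[12] R. Fernández, J. Fröhlich, and D. Ueltschi, Commun. Math. Phys. **266**, 777 (2006).

[13] I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. **26**, 1198 (1998); O. Häggström and E. Mossel, Ann. Probab. **26**, 1212 (1998).

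[14] E. Abbe, L. Massoulié, A. Montanari, A. Sly, and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018); C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

[15] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[16] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013), Theorem 4.
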